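# Rigorous Percolation Bounds for Two-Dimensional Polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-layer stitching model of two-dimensional polymers has a nontrivial percolation threshold, $0<p_c<0.59$. A unique infinite sheet forms once 45% of the reactive groups in the outer layers have reacted. A sheet also forms at conversions of 90% in the middle layer and 50% in the outer ones, which lie in the experimental range. At low reaction rates, cluster radii have exponential tails.

## I. Introduction

Molecules with two bonds each can form only chains and rings. Stupp et al. [1] obtained polymer sheets by stitching oligomers together on three levels, with at most two bonds per oligomer on each level. About 90% of the groups react on the middle level, and 30 to 50% on the outer ones.

Münkel and Heermann [2] modelled this synthesis by three random bond layers on the triangular lattice, with the middle reaction run to completion. Their simulations gave a threshold $p_c=0.110(3)$ for the outer reaction rate, and exponents compatible with ordinary percolation. Can one prove that a sheet forms at an experimental conversion? Does it survive an incomplete middle reaction? Could the middle chains be so long that any positive rate is enough?

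A single layer is now known as constrained-degree percolation. De Lima et al. [3] proved a phase transition for valence three on the square lattice by a contour argument. Hartarsky and de Lima [4] treated higher valences and dimensions. Hartarsky and Silva [5] proved exponential decay on $\mathbb Z^d$ strictly before the critical time, which leaves out the completed, or jammed, layer. Furlan et al. [6] simulated single layers on the square and triangular lattices, and gave a chain-termination argument for valence two on the square lattice. None of these results covers the stack. To our knowledge, neither $p_c>0$ nor $p_c<1$ has been proved for it.

We answer the three questions below. The bounds are much wider than the numerical estimate of [2]. They do not cover outer conversions between 30% and 45%, and we prove nothing about critical exponents. The proofs use no simulation data: all constants come from evaluating the displayed formulas.

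## II. Bounds for the stitching reaction

Give each edge $e$ of the triangular lattice an independent exponential clock $\tau_e$ of mean one. When its clock rings, the edge becomes a bond if both ends have fewer than two bonds. Otherwise it stays empty forever. A site with two bonds is *saturated*.

A given edge starts a sequence of $n$ successively adjacent edges with decreasing clocks with probability at most $10^n/n!$. Almost surely, therefore, each edge is decided by finitely many clocks. Let $\omega_t$ be the set of bonds at time $t\in[0,\infty]$. The *conversion* $\alpha(t)$ is half the mean number of bonds at a site. It is continuous, nondecreasing, and positive for $t>0$.

The stack is the union $\omega^0_s\cup\omega^+_t\cup\omega^-_t$ of three independent layers. In [2] the middle layer is jammed, and each outer layer receives $p$ times as many bonds. On the infinite lattice this means $s=\infty$, with $t$ the first time at which

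$$\alpha(t)=p\,\alpha(\infty). \tag{1}$$

The threshold $p_c$ is the infimum of the rates $p$ that give an infinite cluster. Throughout, $B_n(x)$ is the ball of radius $n$ about $x$ in graph distance, and $c,C$ are positive constants.

**Theorem.**

(a) *Suppose that $s=\infty$ and $\alpha(t)\ge0.45$, or that $\alpha(s)\ge0.9$ and $\alpha(t)\ge0.5$. Then the stack almost surely has exactly one infinite cluster. The probability that the cluster of the origin is finite and reaches distance $n$ is at most $Ce^{-cn}$.*

(b) *There is $t_0>0$ such that, for $t\le t_0$ and every $s\le\infty$, the cluster of the origin reaches distance $n$ with probability at most $Ce^{-cn}$.*

(c) $0<p_c<0.59$.

We prove (a) first, then the upper bound in (c), and finally (b).

*How long must a layer react?* Put $q=e^{-t}$ and $u=1-q$. The number $N$ of clocks that have rung at a site is binomial with parameters $6$ and $u$. Hence

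$$\alpha(t)\le\tfrac12E\min(2,N)=1-q^6-3uq^5. \tag{2}$$

For short times we need a better bound. Call a site overloaded if $N\ge3$. At least $N-2$ of its edges have then rung and been rejected. The mean number of rejected edges per site is $3u-\alpha(t)$. Summing over overloaded sites counts an edge twice only if both its ends are overloaded. By translation invariance,

$$E(N-2)_+\le 3u-\alpha(t)+3u(1-q^5-5uq^4)^2 .$$

Equivalently,

$$\alpha(t)\le2-3u-2q^6-6uq^5+3u(1-q^5-5uq^4)^2. \tag{3}$$

The right side of (3) is below $0.448$ at $q=5/6$ and below $0.499$ at $q=0.811$. The right side of (2) is below $0.897$ at time $0.58$. Under the hypotheses of (a), the stack therefore contains one of the two stacks

$$\text{A}:\ s=\infty,\ q=5/6,\qquad\qquad \text{B}:\ s=0.58,\ q=0.811.$$

We shall show that long empty contours are exponentially unlikely in both.

*How likely is a set of edges to stay empty?* Fix a finite edge set $F$, and let $r_v$ be the number of its edges at the site $v$. In one layer, let $S_v$ be the second smallest clock among the other $6-r_v$ edges at $v$, with $S_v=\infty$ if $r_v\ge5$.

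If $F$ stays empty, $v$ cannot be saturated before $S_v$. Every $e=vv'\in F$ must then satisfy $\tau_e\ge\min(t,S_v,S_{v'})$. Integrating over the clocks in $F$ gives

$$P(F\cap\omega_t=\emptyset)\le E\prod_{vv'\in F}e^{-\min(t,S_v,S_{v'})}. \tag{4}$$

Comparing contour clocks with their neighbours is also the starting point of [3]. The difficulty is that the factors in (4) are dependent, in a way that varies with the shape of $F$.

For the outer layers, use $\min(t,S,S')\ge t-(t-S)_+-(t-S')_+$. The right side of (4) is then at most $q^{|F|}E\prod_ve^{r_v(t-S_v)_+}$.

Finner's inequality [7] states that $E\prod f_v\le\prod(Ef_v^2)^{1/2}$ for nonnegative functions of independent variables, provided each variable enters at most two of the functions. This applies here because an edge has two ends. For the two outer layers together we obtain

$$P\big(F\cap(\omega_t^+\cup\omega_t^-)=\emptyset\big)\le q^{2|F|}\prod_vM_{r_v},\qquad M_{r_v}=Ee^{2r_v(t-S_v)_+}. \tag{5}$$

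Here $M_0=M_5=M_6=1$. For $1\le r\le4$ and $k=6-r$, the variable $S_v$ has density $k(k-1)(e^{-(k-1)x}-e^{-kx})$. Integration yields

$$M_r=\frac{k(k-1)\,q^{-2r}}{(r+5)(r+6)}+\frac{2rk\,q^{k-1}}{r+5}-\frac{2r(k-1)\,q^k}{r+6}. \tag{6}$$

*What does the middle layer contribute?* Saturation is common there, and the preceding estimate is too crude. We replace it by a supermartingale. Define

$$\Gamma_{r,a}(y)=\frac{6-r-a}{2r}\,(y^r-1).$$

Consider numbers $Y_{ab}$, $a,b\in\{0,1,2\}$, that are nonincreasing in each index and equal to $1$ if either index is $2$. Call them *admissible for $(r,r')$* if

$$\Gamma_{r,a}\!\left(\frac{Y_{ab}}{Y_{a+1,b}}\right)+\Gamma_{r',b}\!\left(\frac{Y_{ab}}{Y_{a,b+1}}\right)\le1 \tag{7}$$

for all $a,b\in\{0,1\}$ with $r+a\le6$ and $r'+b\le6$. Their *weight* is

$$w=\exp\!\big[-\ell\,(1-e^{-s/\ell})\big],\qquad \ell=\tfrac12\ln Y_{00}. \tag{8}$$

For $s=\infty$ this is $Y_{00}^{-1/2}$. The choice $Y\equiv1$ is always admissible and is given weight $1$.

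**Lemma 1.** *Assign to each $e=vv'\in F$ numbers $Y^e$ admissible for $(r_v,r_{v'})$, with weight $w_e$. Then*

$$P(F\cap\omega_s=\emptyset)\le\prod_{e\in F}w_e .$$

*Proof.* Let $d_v(x)$ count the edges at $v$ outside $F$ that have rung by time $x$, truncated at $2$. Call $e=vv'\in F$ *alive* while $d_v<2$ and $d_{v'}<2$, and let $A_x$ be the number of alive edges. The right side of (4) at time $s$ equals $E\exp(-\int_0^sA_x\,dx)$.

Put $\lambda_e(x)=1-e^{-(s-x)/\ell_e}$, with $\lambda_e=1$ if $s=\infty$ or $\ell_e=0$. We claim that the bounded process

$$H_x=\exp\Big(-\int_0^xA_z\,dz\Big)\prod_{e=vv'\in F}\big(Y^e_{d_vd_{v'}}\big)^{-\lambda_e(x)/2}$$

is a supermartingale.

We have $-\lambda_e'=(1-\lambda_e)/\ell_e$ when $\ell_e>0$, and $\frac12\ln Y^e\le\ell_e$. Between rings, each alive edge therefore contributes at most $-1+(1-\lambda_e)=-\lambda_e$ to the derivative of $\ln H$. The other edges contribute nothing.

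Now consider the jumps. Raising $d_v$ by one divides $Y^e$ by a factor $y_{e,v}\ge1$, which equals $1$ unless $e$ is alive. It multiplies $H$ by

$$R_v=\prod_{e\in F,\ e\ni v}y_{e,v}^{\lambda_e/2}.$$

No edge of $F$ joins the two ends of an edge $vv'\notin F$. A ring of such an edge thus multiplies $H$ by exactly $R_vR_{v'}$, and

$$R_vR_{v'}-1\le\tfrac12(R_v^2-1)+\tfrac12(R_{v'}^2-1).$$

For $r_v\ge1$, the arithmetic–geometric mean inequality and convexity give

$$R_v^2-1\le\frac1{r_v}\sum_{e\in F,\ e\ni v}\big(y_{e,v}^{r_v\lambda_e}-1\big)\le\frac1{r_v}\sum_{e\in F,\ e\ni v}\lambda_e\big(y_{e,v}^{r_v}-1\big).$$

If $d_v<2$, exactly $6-r_v-d_v$ clocks at $v$ outside $F$ have yet to ring, each at rate one. The total drift of $H$, divided by $H$, is therefore at most

$$\sum_{e=vv'\text{ alive}}\lambda_e\big[\Gamma_{r_v,d_v}(y_{e,v})+\Gamma_{r_{v'},d_{v'}}(y_{e,v'})-1\big],$$

which is nonpositive by (7). This proves the claim.

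Finally, $H_0=\prod w_e$ and $H_s=\exp(-\int_0^sA_x\,dx)$. For $s=\infty$ the latter holds as a limit: either all edges eventually cease to be alive, or both sides vanish. ∎

Table I lists five admissible choices. Each is checked by substitution into the four inequalities (7).

**Table I.** Admissible numbers. The last column bounds the left side of (7).

| $(r,r')$ | $Y_{11}$ | $Y_{10}$ | $Y_{01}$ | $Y_{00}$ | bound |
|---|---|---|---|---|---|
| (2,2) | 1.29 | 1.425 | 1.425 | 1.745 | 0.9992 |
| (2,3) | 1.32 | 1.45 | 1.475 | 1.815 | 0.9985 |
| (1,3) | 1.30 | 1.42 | 1.455 | 1.764 | 0.9990 |
| (1,4) | 1.35 | 1.455 | 1.5 | 1.845 | 0.9974 |
| (1,5) | 1.5 | 1.5 | 2.1 | 2.1 | 1 |

Each row remains admissible when $r$ or $r'$ increases. This lets us treat contours that return to a site several times.

To see it, note that $\Gamma_{r,a}(y)$ is nonincreasing in $r$ for $1\le y\le3/2$. Indeed, $(y^{r+1}-1)/(y^r-1)$ increases with $y$, so it suffices to take $y=3/2$. There the values of $2\Gamma_{r,0}$ are $2.5,\ 2.5,\ 2.375,\ 2.03125,\ 1.31875,\ 0$. Passing to $a=1$ multiplies them by the decreasing factor $(5-r)/(6-r)$. The only ratio above $3/2$ in Table I is the argument $2.1$ of $\Gamma_{5,1}$, and this function vanishes identically.

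Write $w_{r,r'}$ for the weight of row $(r,r')$, and set $w_{2,4}=w_{1,4}$ and $w_{2,5}=w_{1,5}$. Table II evaluates (6) and (8). In both stacks $M_r^{1/r}$ is nonincreasing in $r\ge1$.

**Table II.** Values of (6) and (8), rounded up.

| | $M_1$ | $M_2$ | $M_3$ | $M_4$ | $w_{2,2}$ | $w_{2,3}$ | $w_{1,3}$ | $w_{1,4}$ | $w_{1,5}$ |
|---|---|---|---|---|---|---|---|---|---|
| A | 1.0302 | 1.0438 | 1.0398 | 1.0215 | 0.7571 | 0.7423 | 0.7530 | 0.7363 | 0.6901 |
| B | 1.0441 | 1.0657 | 1.0616 | 1.0344 | 0.7838 | 0.7746 | 0.7812 | 0.7710 | 0.7459 |

*Can a long contour avoid all three layers?* Let $\gamma$ be a self-avoiding path of $n\ge2$ steps on the dual honeycomb lattice, and let $F$ be the set of edges it crosses. Call $\gamma$ *empty* if no layer has a bond in $F$.

Divide the $n-1$ turns of $\gamma$ into maximal runs of left turns or right turns. A run has length $j\le4$, since five equal turns close a hexagon. It circles one site, its *pivot*, and crosses $j+1$ edges at that site. The first and last of these edges are shared with the neighbouring runs. We call the other $j-1$ its *inner* edges.

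In Lemma 1, assign the rows of Table I as follows.

- An inner edge of a run of length $j$ gets weight $w_{1,j+1}$.
- An edge shared by runs of lengths $j$ and $j'$ joins their pivots. Both $w_{2,j+1}$ and $w_{2,j'+1}$ are available for it. We take the smaller, which is at most their geometric mean.
- The first and last edges of $\gamma$ get weight $1$.

In (5), split $M_{r_v}$ into one factor $M_{r_v}^{1/r_v}$ for each edge of $F$ at $v$. By monotonicity, the $j+1$ edge ends at a pivot contribute at most $M_{j+1}$. Every other edge end contributes at most $M_1$.

The layers are independent. Absorbing the two ends of $\gamma$ into a constant, we find

$$P(\gamma\text{ empty})\le C\,g(\gamma),\qquad g(\gamma)=\prod_{\text{runs}}g_j, \tag{9}$$

where

$$g_1=q^2M_2w_{2,2},\qquad g_j=q^{2j}M_{j+1}w_{2,j+1}\,(M_1w_{1,j+1})^{j-1}\quad(j=2,3,4).$$

For both A and B, Table II gives

$$g_1\le0.5494,\qquad g_2\le0.2902,\qquad g_3\le0.1471,\qquad g_4\le0.0660. \tag{10}$$

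We count paths in two ways. First, Duminil-Copin and Smirnov [8] proved that the number of $n$-step self-avoiding paths from a given honeycomb vertex is $\mu^{n+o(n)}$, where $\mu=\sqrt{2+\sqrt2}$. This alone is insufficient, because $\mu g_1>1$.

Second, a path is determined by its first step, its first turn and its run lengths. For $z=21.55$, (10) gives

$$\sum_{j=1}^4g_j^6z^j\le0.593+0.278+0.102+0.018<1.$$

By induction on $m$, the sum of $\prod g_j^6$ over run sequences of total length $m$ is at most $z^{-m}$. Hence $\sum_\gamma g(\gamma)^6\le6z^{1-n}$.

Hölder's inequality combines the two counts:

$$\sum_\gamma g(\gamma)\le\big(\mu^{n+o(n)}\big)^{5/6}\big(6z^{1-n}\big)^{1/6}.$$

Since $\mu^5<21.54<z$, we conclude that

$$P(\text{an empty $n$-step path starts at a given dual vertex})\le Ce^{-cn}. \tag{11}$$

This bound passes to every stack containing A or B.

Part (a) now follows by planar duality. A dual cycle of length $m$ around the origin stays within distance $m$ of it. By (11), an empty cycle of length at least $n$ surrounds the origin with probability at most $\sum_{m\ge n}Cm^2e^{-cm}$.

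Such a cycle exists if the cluster of the origin is finite and reaches distance $n$, which gives the stated tail bound. It also exists if all clusters meeting $B_n(0)$ are finite, so there is almost surely an infinite cluster. Two infinite clusters would be separated by an infinite empty dual path, which (11) excludes. This proves (a).

*Which reaction rate guarantees 45% conversion?* By (1), we need a lower bound on $\alpha(\infty)$. Let $v_1,\dots,v_6$ be the neighbours of the origin. Let $\xi_i$ indicate that $0v_i$ is one of the first two edges to ring at $v_i$, so that $E\xi_i=1/3$. Such an edge is accepted unless the origin is already saturated. Therefore

$$2-2\alpha(\infty)\le E\Big(2-\sum_i\xi_i\Big)_+. \tag{12}$$

For nonadjacent $v_i$ and $v_j$, the indicators are independent. For adjacent ones they share a single clock. Given that this clock is at quantile $x$, they are independent with mean $\frac25-\frac15(1-x)^4(1+4x)$. Their covariance is thus

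$$\tfrac1{25}\left(\tfrac{23}{99}-\tfrac19\right)=\tfrac4{825}.$$

Replace the $\xi_i$ by independent copies, one at a time. Let $X$ be the current sum of the other five variables. Replacing $\xi_i$ lowers the right side of (12) by $\operatorname{Cov}(\xi_i,1_{X\ge2})$.

All the indicators are nonincreasing in the six clocks at the origin and nondecreasing in the other clocks. Moreover, $X-1_{X\ge2}$ is nondecreasing in $X$. Harris's inequality [9], that increasing functions of independent variables are nonnegatively correlated, gives $\operatorname{Cov}(\xi_i,1_{X\ge2})\le\operatorname{Cov}(\xi_i,X)$.

There are six adjacent pairs, and the expectation for independent indicators is $320/729$. Hence

$$\alpha(\infty)\ge1-\frac12\left(\frac{320}{729}+\frac{24}{825}\right)>0.7659.$$

Together with (1) and part (a), this gives

$$p_c\le0.45/0.7659<0.59. \tag{13}$$

For comparison, the jamming density measured in [6] corresponds to $\alpha(\infty)\approx0.936$. With that numerical value, a conversion of 45% means $p\approx0.48$.

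*How long are the chains of the jammed layer?* As in [6], we end a chain by saturating the neighbours of its tip. We must do so without disturbing the earlier part of the chain. Local changes of clocks before jamming are used in [5]. At jamming no clock can be postponed beyond the time of observation, so we permute clocks instead.

Call an edge set *maximal* if all degrees are at most two and every edge outside it has a saturated end.

**Lemma 2.** *Let $\omega=\omega_\infty$, and let $\omega'$ be a maximal set that differs from $\omega$ in finitely many edges. Let $V$ be the set of ends of these edges. Let $D$ be a finite edge set containing all edges at sites within distance one of $V$. Then some permutation of the clocks in $D$ produces the jammed layer $\omega'$.*

*Proof.* The jammed layer is the unique set with degrees at most two in which every omitted edge has an end carrying two earlier bonds. Indeed, if two such sets disagree on an edge, they also disagree on an adjacent edge with a smaller clock. Repeating this would give an infinite decreasing sequence.

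Redistribute the clock values of $D$, in increasing order, over four groups of its edges: first $\omega\cap\omega'$, then $\omega'\setminus\omega$, then $\omega\setminus\omega'$, then the rest. Keep the old order within each group. Clocks in the first group do not increase, and clocks in the last group do not decrease.

Take $e\notin\omega'$. If $e$ meets $V$, maximality gives an end of $e$ that is saturated in $\omega'$. All edges at this end lie in $D$, so its two bonds now precede $e$.

If $e$ does not meet $V$, then $e\notin\omega$. It was blocked by two earlier bonds, and these belong to $\omega\cap\omega'$. They still precede $e$. Thus $\omega'$ satisfies the characterization for the new clocks. ∎

Fix an edge at the origin. If it is a bond, follow the chain through it until the chain ends or returns to the origin. Let $Z\le\infty$ be the largest distance reached, with $Z=0$ if the edge is empty.

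Suppose that $Z\ge n\ge1$, and let $b$ be the first site of the chain at distance $n$. Use lattice coordinates with neighbour steps $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. Translate and rotate them so that $b=(0,0)$ and the side of the hexagon through $b$ has second coordinate $0$, with the interior below it. All earlier sites of the chain then have negative second coordinate.

The site $b'=(0,1)$ is at distance $n+1$ from the start of the chain. Its five neighbours other than $b$ are the inner sites of the path

$$(2,0),\ (1,0),\ (1,1),\ (0,2),\ (-1,2),\ (-1,1),\ (-2,1).$$

Delete all bonds at $b$, at $b'$ and at these seven sites, except the bond by which the chain enters $b$. Insert $bb'$ and the six edges of the path. Then add edges, respecting the valence, until the set is maximal.

Since $\omega$ was maximal, all changes lie in $B_4(b)$. The chain is unchanged up to $b$. It now ends at $b'$, because every neighbour of $b'$ is saturated.

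Apply Lemma 2 with $D$ the set of edges meeting $B_5(b)$. Its size $K$ does not depend on $b$. Each of the $K!$ permutations preserves the law of the clocks. Hence

$$P(Z\ge n,\ \text{first arrival at }b)\le K!\;P(Z=n+1,\ \text{the chain ends one step after }b).$$

The events on the right are disjoint for different $b$. Summing, and writing $a_n=P(Z\ge n)$, gives

$$a_n\le K!\,(a_{n+1}-a_{n+2})\le K!\,(a_n-a_{n+2}).$$

Thus $a_{n+2}\le(1-1/K!)\,a_n$. There are six starting edges, so

$$P(\text{the cluster of the origin in }\omega_\infty\text{ reaches distance }n)\le Ce^{-cn}. \tag{14}$$

*Can a few outer bonds join these chains into a sheet?* By monotonicity it suffices to take $s=\infty$. For $L\ge2$, call a point $x\in L\mathbb Z^2$ *bad* if at least one of the following occurs.

1. An edge meeting $B_{2L}(x)$ starts a sequence of $L$ successively adjacent edges with decreasing middle clocks.
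2. Middle bonds in $B_{2L}(x)$ connect $B_L(x)$ to distance $2L$ from $x$.
3. An outer clock of an edge meeting $B_{2L}(x)$ rings by time $t$.

If the first event fails, the second is decided by clocks in $B_{4L}(x)$. Badness therefore depends only on clocks in that ball. By (14),

$$P(x\text{ bad})\le CL^2\big(10^L/L!+e^{-cL}+t\big).$$

This is below any prescribed $\varepsilon>0$ if we first take $L$ large and then $t$ small.

Suppose a path of the stack joins the origin to distance $n>4L$. Each of its sites lies within distance $L$ of a point $x\in L\mathbb Z^2$. This point is bad, because the path cannot stay inside $B_{2L}(x)$. Erasing loops gives a sequence of at least $cn/L$ distinct bad points, starting at the origin, with steps of length at most $3L$.

There are at most $C^m$ candidate sequences of $m$ points. Each contains at least $cm$ points whose balls $B_{4L}$ are disjoint, and these two constants do not depend on $L$. A bad sequence of $m$ points therefore exists with probability at most $(C\varepsilon^c)^m$. Taking $\varepsilon$ small proves (b).

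By (1), part (b) gives $p_c\ge\alpha(t_0)/\alpha(\infty)>0$. Together with (13), this proves (c). ∎
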